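\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Int}{int}

\title{Homotopic splitting spheres for surface links in $S^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L\cup R$ be a split surface link in $S^4$ in which each of $L$ and $R$ has a component that is a sphere or a projective plane. We prove that every smooth splitting $3$-sphere is smoothly concordant, and hence homotopic, to infinitely many splitting spheres that are pairwise topologically non-isotopic. This strengthens a theorem of Lin, Xie and Zhang on links of two spheres, and extends it to arbitrarily knotted projective planes. The proof gives a criterion for connected sums of $4$-manifolds. The criterion and a dihedral variant of it also cover surfaces with aspherical complement, and every connected sum of two closed $4$-manifolds with $\pi_1\neq1$ and $\pi_2=0$.
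\end{abstract}

\maketitle

\section{Introduction}

A classical split link with two components has only one splitting sphere up to isotopy. Hughes--Kim--Miller \cite{HKM} discovered that this fails for unlinks of surfaces of large genus in $S^4$. Infinite families of splitting spheres were then found by Tatsuoka \cite{Tat} for the unlink of two $2$-spheres, by Kim--Nahm--Tatsuoka \cite{KNTa} when one component is an unknotted orientable surface of positive genus, and by Lin--Xie--Zhang \cite{LXZ} for every split link of two $2$-spheres. When one of the two $2$-spheres is topologically knotted, the family in \cite{LXZ} is built from an essential embedded $2$-sphere in the link complement, and its members are told apart by their homotopy classes.

We show here that uniqueness fails inside every homotopy class of splitting spheres, and even inside every concordance class. The argument needs no essential $2$-sphere, so it also reaches links to which the criterion of \cite{LXZ} does not apply.

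\begin{Definition}
A smooth $3$-sphere $\Sigma$ in the interior of a smooth $4$-manifold $X$ \emph{has infinitely many knotted copies} if there are compactly supported diffeomorphisms $\{\varphi_i\}_{i\in\mathbb N}$ of $\Int X$, each smoothly pseudo-isotopic to the identity, such that for $i\neq j$ no topological ambient isotopy of $\Int X$ takes $\varphi_i(\Sigma)$ to $\varphi_j(\Sigma)$.
\end{Definition}

The spheres $\varphi_i(\Sigma)$ are then all smoothly concordant and homotopic to $\Sigma$. In the following theorem, which is our main result, a surface link is any smoothly embedded closed surface, orientable or not.

\begin{Theorem}\label{thm_main}
Let $L\cup R\subset S^4$ be a surface link, and let $\Sigma$ be a smooth $3$-sphere that separates $L$ from $R$. Suppose that there are components $K_L\subset L$ and $K_R\subset R$, each of which is a sphere, a projective plane, or an orientable surface whose complement in $S^4$ has $\pi_2=0$. Then $\Sigma$ has infinitely many knotted copies in $S^4\setminus(L\cup R)$.
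\end{Theorem}

Nothing is assumed about the other components, or about how the spheres and projective planes are knotted. Each knotted copy again separates $L$ from $R$, so the theorem contains \cite[Theorem 1.1]{LXZ}. Surfaces of every positive genus with aspherical complement have been constructed by Baykur \cite{Bay}.

Let $S_L$ and $S_R$ be the smooth homotopy $4$-spheres obtained by capping off the two sides of $\Sigma$. The link complement is the connected sum of $S_L\setminus L$ and $S_R\setminus R$, and we study it through covering spaces of the two summands. All homology groups in this paper have coefficients in $\F=\Z/2$.

\begin{Definition}
A smooth $4$-manifold $Y$ is \emph{homologically planar} if every compact codimension-zero submanifold $K\subset\Int Y$ embeds smoothly in a closed connected $4$-manifold $\hat Y$ in such a way that $H_k(K)\to H_k(\hat Y)$ is zero for $k=1,2,3$.
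\end{Definition}

The proof of Theorem \ref{thm_main} has two cases, according to whether or not the free product of the two deck groups is infinite dihedral. If $K_L$ and $K_R$ are not both projective planes, we use the following criterion, which is proved in Section \ref{sec_general}.

\begin{Proposition}\label{intro_general}
Let $X_1$ and $X_2$ be connected smooth $4$-manifolds. Suppose that $X_i$ has a connected, normal, homologically planar covering space $Y_i$ of degree $d_i$, where $3\le d_1\le\infty$ and $2\le d_2\le\infty$. Then the connected sum sphere of $X_1\#X_2$ has infinitely many knotted copies.
\end{Proposition}

For two projective planes, double covers may be the only ones available. The loop used in our construction then has two closed lifts instead of one, and we have to work equivariantly. This is done in Section \ref{sec_dihedral}.

\begin{Proposition}\label{intro_dihedral}
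For $i=1,2$, let $Y_i$ be a closed connected smooth $4$-manifold with $H_1(Y_i)=0$, and let $\tau_i$ be a smooth involution of $Y_i$ with fixed set $P_i$. Assume that one of the following holds for both values of $i$:
\begin{itemize}
\item[(a)] $H_2(Y_i)=0$ and $P_i=\emptyset$;
\item[(b)] $H_2(Y_i)=\F$ and $P_i$ is a projective plane with normal Euler number $\pm1$.
\end{itemize}
Let $X_i=(Y_i\setminus P_i)/\tau_i$. Then the connected sum sphere of $X_1\#X_2$ has infinitely many knotted copies.
\end{Proposition}

The two propositions have a consequence for closed manifolds. It applies, for instance, to $T^4\#T^4$, to $\mathbb{RP}^4\#\mathbb{RP}^4$, and to any sum of two closed hyperbolic $4$-manifolds.

\begin{Corollary}\label{cor_closed}
Let $X_1$ and $X_2$ be closed connected smooth $4$-manifolds with $\pi_2=0$. The connected sum sphere of $X_1\#X_2$ has infinitely many knotted copies if and only if neither $X_1$ nor $X_2$ is simply connected.
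\end{Corollary}

Our spheres are images of $\Sigma$ under barbell diffeomorphisms of Budney--Gabai \cite{BG19,BG25}. The idea of implanting these along a loop that crosses $\Sigma$ and then passing to a cover is Tatsuoka's \cite{Tat}. Kim--Nahm--Tatsuoka \cite{KNTb} reproved her theorem by lifting to non-separating spheres in the double branched cover $S^1\times S^3$. These arguments, and the unknotted case of \cite{LXZ}, rest on the Budney--Gabai invariant $W_3$ of a standard manifold. The covers of a knotted link are not standard, so in Section \ref{sec_local} we set up a different obstruction, which needs only homological information about the ambient manifold. It is a triple linking number of translates of the diagonal in a space of pairs of points. It is close in spirit to the theta-graph invariants of Lescop \cite{Les} and Watanabe \cite{Wat}, and its topological invariance comes from elementary intersection theory, as in \cite{BG25}. We compute it directly, and use no computation from those papers beyond Theorem \ref{thm_BG}.

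\begin{remark}
One would like to know whether \emph{every} split surface link in $S^4$ has infinitely many non-isotopic splitting spheres. We do not settle this. A homologically planar manifold has zero mod $2$ intersection form, and a general surface complement has no nontrivial cover with that property. For an unknotted torus there is none, although that case is treated by other means in \cite{KNTa}.
\end{remark}

\section{The local obstruction}\label{sec_local}

This section contains the part of the argument that is common to both cases. Linking and intersection numbers are taken mod $2$. Preimages of submanifolds are regarded as cycles after a small generic perturbation, so they lie in arbitrarily small neighborhoods of the sets that we describe. An isotopy of a manifold means a path of homeomorphisms.

We first fix notation. Let $Z$ be a space with an infinite cyclic cover $\tilde Z$, a generating deck transformation $t$, and a height function $h:\tilde Z\to\R$ with $h\circ t=h+1$. Put
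\[
Q(Z)=(\tilde Z\times\tilde Z)/\Z,\qquad T[x,y]=[x,ty],\qquad \eta[x,y]=h(y)-h(x),
\]
where $\Z$ acts diagonally, and let $\Delta_n(Z)=\{[x,t^nx]\}$. For a subset of $Z$ we use the same notation with the induced cover.

Let $V=D^3\times S^1$ and $\tilde V=D^3\times\R$, with coordinates $x=(v(x),h(x))$. Define
\[
G_n=\{[x,y]\in Q(V): v(x)=v(y),\ n\le\eta[x,y]\le n+1\}\cong V\times[0,1].
\]
The boundary of this $5$-manifold is $\Delta_n(V)\cup\Delta_{n+1}(V)\cup\partial_vG_n$, where $\partial_vG_n=G_n\cap Q(\partial V)$. Since $H_2(G_n)=0$, disjoint $2$-cycles in $G_n$ have a linking number.

Let $\bar N$ be the $3$-manifold made of two shells $\bar N_1,\bar N_2\cong S^2\times[-1,1]$ joined by a $1$-handle. With $I=[0,1]$, the product $N=\bar N\times I$ is the barbell manifold $S^2\times D^2\natural S^2\times D^2$. A \emph{cocore} $D_i$ is the product of $I$ and a radial arc of $\bar N_i$. A \emph{mid-ball} is the product of $I$ and a cross-section of the $1$-handle. We need two properties of the barbell diffeomorphism.

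\begin{Theorem}[Budney--Gabai]\label{thm_BG}
There is a diffeomorphism $\phi$ of $N$, equal to the identity near $\partial N$, with the following properties.
\begin{enumerate}
\item For a mid-ball $M$, the closed $1$-manifolds $M\cap\phi^{-1}(D_1)$ and $M\cap\phi^{-1}(D_2)$ have linking number $1$ in $M$.
\item If $N$ is embedded in a $4$-manifold so that one of its two core spheres bounds a smoothly embedded $3$-ball, then the extension of $\phi$ by the identity is smoothly pseudo-isotopic to the identity relative to the boundary.
\end{enumerate}
\end{Theorem}

Part (1) says that $\phi$ changes the mid-ball by the Whitehead product of the core spheres; see \cite[Propositions 2.8 and 2.9]{BG25}. Part (2) is a special case of \cite[Proposition 2.6]{BG25}.

We now describe the embeddings of $N$ that we use. Take two disjoint round balls in $\Int D^3$, and define an immersion $j:\bar N\to\Int D^3$ as follows. The shell $\bar N_i$ is embedded as a collar of the boundary of the $i$-th ball. The $1$-handle is a thin embedded tube. It starts on the inner boundary of the first shell, turns around inside it, crosses that shell radially, runs to the second shell, crosses it radially, and ends on its inner boundary. The double set of $j$ consists of two cylinders $O_i\cong D^2\times[-1,1]$, with coordinates $(u,r)$. We have $j^{-1}(O_i)=O_i'\sqcup O_i''$, where $O_i'\subset\bar N_i$ and $O_i''$ is a segment of the $1$-handle. We use the cocores and mid-balls
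\[
D_i=\{u=0\}\subset O_i'\times I,\qquad M_i=\{r=0\}\subset O_i''\times I .
\]
Note that $M_1$ separates $D_1$ from $M_2$.

Let $m\ge10$ be an integer, and put $m_1=m$, $m_2=4m$, $\mu_i=m_i+\frac12$ and $\epsilon=\frac1{10}$. Choose a smooth function $z:\bar N\to\R$ that equals $-\mu_i$ on $\bar N_i$ and $0$ on $O_1''\cup O_2''$. Define
\[
\iota:N\to\tilde V,\qquad \iota(\xi,a)=(j(\xi),\,z(\xi)+\epsilon a).
\]
Since $\mu_i\equiv\frac12\pmod1$, this projects to an embedding $N\to V$. Let $f_m$ be the diffeomorphism of $V$ that equals $\phi$ on $N$ and the identity elsewhere. The core spheres bound horizontal balls, so $f_m$ is pseudo-isotopic to the identity. Let $\tilde f_m$ be the lift that fixes $\partial\tilde V$, and let $F_m=\tilde f_m\times\tilde f_m$, acting on $Q(V)$. This map commutes with $T$, preserves every $\Delta_n(V)$, and fixes $Q(\partial V)$. Hence, for $p\ge2$, the set
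\[
E_p=G_0\cap F_m^{-1}(G_p)
\]
is a compact subset of $\Int G_0$, which we regard as a $2$-cycle.

\begin{Lemma}\label{lem_compute}
\begin{enumerate}
\item If $m_i-m/2\le p<m_i$ for $i=1$ or $2$, then $E_p=\emptyset$.
\item The cycles $E_{m_1}$ and $E_{m_2}$ have linking number $1$ in $G_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{Step 1: locating $E_p$.} Let $[x,y]\in E_p$ with $m_i-m/2\le p\le m_i$, and put $v=v(x)=v(y)$. Suppose first that both points lie in lifts of $N$, say $x=t^k\iota(\xi_x,a)$ and $y=t^l\iota(\xi_y,b)$. Write $\phi(\xi_x,a)=(\xi_x',a')$ and $\phi(\xi_y,b)=(\xi_y',b')$. Then $j(\xi_x)=j(\xi_y)$ and $j(\xi'_x)=j(\xi'_y)$, and
\begin{equation}\label{eqn_jump}
\eta(F_m[x,y])-\eta[x,y]=\rho+\rho'+e,\qquad |e|\le2\epsilon,
\end{equation}
where $\rho=z(\xi_x)-z(\xi_y)$ and $\rho'=z(\xi_y')-z(\xi_x')$. Otherwise one of the two points is fixed by $\tilde f_m$, so both images still lie over $v$. In that case \eqref{eqn_jump} holds with $\rho'=0$, and with $\rho$ either zero or a difference of two values of $z$ on $j^{-1}(v)$. In all cases $\rho,\rho'\in\{0,\pm\mu_1,\pm\mu_2\}$, and $\rho=\pm\mu_i$ is possible only if $v\in O_i$.

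The positive values of $\rho+\rho'$ are among
\[
m+\tfrac12,\quad 2m+1,\quad 3m,\quad 4m+\tfrac12,\quad 5m+1,\quad 8m+1,
\]
while the left side of \eqref{eqn_jump} lies in $[p-1,p+1]$. As $m\ge10$, it follows that $\{\rho,\rho'\}=\{0,\mu_i\}$. So $\eta(F_m[x,y])\ge\mu_i-2\epsilon>m_i$, which forces $p=m_i$. This proves (1).

Next, consider the codimension-zero submanifold
\[
\cW=\{[\iota(\xi,a),\iota(\xi,b)]:\xi\in\bar N,\ 0\le a\le b\le1\}\subset G_0,
\]
with coordinates $(\xi,a,b)$. Let $\cO_i$ be the closure of the part of $G_0\setminus\cW$ that lies over $O_i$. It is the product of $O_i$ and an annulus with two triangular notches, so $H_2(\cO_i)=0$. It meets $\cW$ in the parts of the faces $\{a=0\}$ and $\{b=1\}$ where $\xi\in O_i'\cup O_i''$.

We claim that $E_{m_i}\subset\cW\cup\cO_i$. Indeed, if $v\notin O_i$, then $\rho=0$ and $\rho'=\mu_i$. So both points lie in lifts of $N$, and $\xi_x=\xi_y$. The number $\eta(F_m[x,y])=l-k+\mu_i+\epsilon(b'-a')$ lies in $[m_i,m_i+1]$, so $l=k$. Finally $a\le b$, because $\eta[x,y]\ge0$.

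\emph{Step 2: simplifying the cycles.} Define $\Phi:\cW\to N\times N$ by $\Phi(\xi,a,b)=(\phi(\xi,a),\phi(\xi,b))$, and let
\[
\Omega_i=\Phi^{-1}\big((O_i'\times I)\times(O_i''\times I)\big).
\]
On the faces $\{a=b\}$ and $\{\xi\in\partial\bar N\}$, the two components of $\Phi$ have the same $\bar N$-coordinate, so $\Omega_i$ misses these faces. On $\Omega_i\cap\{a=0\}$ we have $\xi\in O_i'$, and on $\Omega_i\cap\{b=1\}$ we have $\xi\in O_i''$. Hence $\Omega_i\cap\partial\cW\subset\cO_i$. In particular, the compact sets $\Omega_1\cup\cO_1$ and $\Omega_2\cup\cO_2$ are disjoint.

For $s\in[0,1]$, define
\[
k_i^s=\{(x,y)\in(O_i'\times I)\times(O_i''\times I): u(x)=s\,u(y),\ r(y)=s\,r(x)\}.
\]
These are $5$-dimensional cycles of $N\times N$ relative to its boundary. We have $E_{m_i}\cap\cW=\Phi^{-1}(k_i^1)$ and $k_i^0=D_i\times M_i$. Therefore $E_{m_i}\cap\cW$ is homologous in $(\Omega_i,\Omega_i\cap\cO_i)$ to
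\[
e_i=\{(\xi,a,b)\in\cW:\phi(\xi,a)\in D_i,\ \phi(\xi,b)\in M_i\}.
\]
Let $\hat e_i$ be any cycle obtained by adding to $e_i$ a chain in $\cO_i$. Since $H_2(\cO_i)=0$, it is homologous to $E_{m_i}$ in $\Omega_i\cup\cO_i$. So it suffices to compute the linking number of $\hat e_1$ and $\hat e_2$.

\emph{Step 3: the linking number.} Identify the face $\{b=1\}$ with $N$ by the coordinates $(\xi,a)$. The part of $\partial e_i$ in this face is $M_i\cap\phi^{-1}(D_i)$; let $c_i$ be a $2$-chain in $M_i$ that it bounds. The rest of $\partial e_i$ lies in the ball $\{a=0,\ \xi\in O_i'\}$. We form $\hat e_i$ from $e_i$, $c_i$, and a chain $c_i'$ in this ball.

Let $N_+$ be the closure of the component of $N\setminus M_1$ that contains $M_2$. Consider the $3$-chain
\[
B=\{(\xi,a,b)\in\cW:\phi(\xi,a)\in D_1,\ \phi(\xi,b)\in N_+\}.
\]
Since $D_1\cap N_+=\emptyset$, it meets $\partial\cW$ only in the faces $\{a=0\}$ and $\{b=1\}$. Its part in the first face has $\xi\in O_1'$, and we take this part as $c_1'$. Its part in the second face is $N_+\cap\phi^{-1}(D_1)$. Thus
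\[
\partial B=\hat e_1+c,\qquad c=\big(N_+\cap\phi^{-1}(D_1)\big)+c_1\subset\{b=1\}.
\]
Move the cycle $c$ by raising $y$, with $x$ fixed, until $\eta=\frac12$. It leaves $\cW$ at once and does not return. At the end it bounds in $G_0\cap\{\eta=\frac12\}\cong V$, which is disjoint from $\cW$. In this way $B$ extends to a $3$-chain with boundary $\hat e_1$.

This chain misses $e_2$, because $D_1\cap D_2=\emptyset$, and it misses $c_2'$. It crosses the face $\{b=1\}$ along $c$, so it meets $c_2$ in the points of $c_2\cap\phi^{-1}(D_1)$. Their number is the linking number of $M_2\cap\phi^{-1}(D_1)$ and $M_2\cap\phi^{-1}(D_2)$ in $M_2$. By Theorem \ref{thm_BG}(1), it equals $1$.
\end{proof}

To turn this linking number into an obstruction we use Steenrod's functional cup product \cite{Ste}, in the following form.

\begin{Lemma}\label{lem_hopf}
Let $\cQ$ be an $8$-manifold without boundary. For $i=0,1,2$, let $A_i\subset K_i\subset\cQ$ be compact sets, and let $g_i$ be a singular $5$-chain in $K_i$ with boundary in $A_i$. Assume that $K_1\cap K_2=\emptyset$, and put $\cU=\cQ\setminus(A_1\cup A_2)$ and $\cU_0=\cQ\setminus(K_1\cup K_2)$.

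Let $\psi:(K_0,A_0)\to(\cU,\cU_0)$ be a map. Suppose that $\psi^{-1}(K_1\cup K_2)$ lies in an open subset $G$ of $K_0\setminus A_0$, that $G$ is a $5$-manifold with $H_2(G)=0$, and that $g_0$ restricts to its fundamental class. If the preimages of $g_1$ and $g_2$ have linking number $1$ in $G$, then $\psi$ is not homotopic, as a map of pairs, to a map with image in $\cU_0$.
\end{Lemma}

\begin{proof}
For $i=1,2$, intersection with $g_i$ defines a class in $H^3(\cU,\cU\setminus K_i)$. Represent it by a singular cocycle $\alpha_i$ that vanishes on simplices missing $K_i$. Then $\alpha_1\cup\alpha_2$ vanishes on the subcomplex spanned by the simplices that miss $K_1$ or miss $K_2$. The two open sets $\cU\setminus K_i$ cover $\cU$, so this subcomplex computes the homology of $\cU$. Hence $\alpha_1\cup\alpha_2=\delta\beta$ for a cochain $\beta$ that vanishes on the same subcomplex.

Let $\chi:(K,A)\to(\cU,\cU_0)$ be any map of pairs such that $\chi^*\alpha_i=\delta a_i$ with $a_i\in C^2(K,A)$ for $i=1,2$. Then $a_1\cup\chi^*\alpha_2+\chi^*\beta$ is a relative cocycle. Adding a cocycle $a$ to $a_1$ changes it by $\delta(a\cup a_2)$, so its class $\mathcal H(\chi)\in H^5(K,A)$ is well defined. This class is natural in $(K,A)$, and is therefore a homotopy invariant of $\chi$. It vanishes if $\chi(K)\subset\cU_0$.

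The cocycle $\psi^*\alpha_i$ is dual to the preimage of $g_i$, which bounds a compact $3$-chain in $G$. We can take $a_i$ to be dual to this chain, so $\mathcal H(\psi)$ is defined. Subdivide $g_0$ so finely that the image of each simplex misses $K_1$ or $K_2$. Then $\psi^*\beta$ vanishes on $g_0$, and $\langle a_1\cup\psi^*\alpha_2,g_0\rangle$ is the intersection number of the first $3$-chain with the preimage of $g_2$. This number is $1$.
\end{proof}

The next definition records what we need from the ambient manifold.

\begin{Definition}\label{defn_frame}
A \emph{frame of size $w\ge1$} consists of the following data.
\begin{enumerate}
\item An $8$-manifold $\cQ$ without boundary that contains $Q(V)$, together with extensions of $T$ and $\eta$ to a homeomorphism and a continuous function on $\cQ$ satisfying $\eta\circ T=\eta+1$.
\item A closed $T$-invariant set $\cA\subset\cQ$ with $\cA\cap Q(V)=\bigcup_n\Delta_n(V)$.
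\item A $5$-chain $g=\sum_{n\in S}G_n+g'$, where $S\subset\Z$ is finite and nonempty and $g'$ is disjoint from $\Int Q(V)$, such that $\partial g$ lies in $\cA$ and $|\eta|\le w$ on $g$.
\end{enumerate}
\end{Definition}

\begin{Proposition}\label{prop_obstruction}
Consider a frame of size $w$, and let $m\ge10w$. Let $H_s$, $s\in[0,1]$, be an isotopy of $\cQ$ such that every $H_s$ maps $\cA$ onto itself and preserves $\eta|_\cA$. Suppose that $H_0$ equals $F_m$ on $Q(V)$ and fixes $g'$ pointwise. Then
\[
\sup_{\cQ}|\eta\circ H_1-\eta|\ge m/2 .
\]
\end{Proposition}

\begin{proof}
Let $K_0$ be the support of $g_0=g$, and let $A_0=K_0\cap\cA$. Put $n_0=\min S$ and $d=\max S-n_0$, so that $d\le2w$. For $i=1,2$, let $p_i=m_i-d$, and let $(K_i,A_i,g_i)$ be the image of $(K_0,A_0,g_0)$ under $T^{p_i}$. The sets $K_0,K_1,K_2$ have pairwise disjoint ranges of $\eta$.

The hypothesis on $H_s$ gives $H_s(K_0)\cap\cA=H_s(A_0)$, and $|\eta|\le w$ on this set. Hence $H_s|_{K_0}$ is a homotopy of maps $(K_0,A_0)\to(\cU,\cU_0)$, in the notation of Lemma \ref{lem_hopf}.

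The map $H_0$ fixes the points of $K_0$ outside $\Int Q(V)$, and it preserves $\Int Q(V)$. Therefore
\[
K_0\cap H_0^{-1}(K_i)=\bigcup_{n,n'\in S}T^n(E_{p_i+n'-n}).
\]
We have $m_i-m/2\le p_i+n'-n\le m_i$, with equality on the right only for $n=n_0$ and $n'=\max S$. By Lemma \ref{lem_compute}, the preimage of $g_i$ is $T^{n_0}(E_{m_i})$, and these two cycles have linking number $1$ in $\Int G_{n_0}$. By Lemma \ref{lem_hopf}, $H_1$ takes some point of $K_0$ into $K_1\cup K_2$. At this point $\eta$ increases by at least $p_1-2w\ge m-4w\ge m/2$.
\end{proof}

An upper bound for the same quantity comes from the position of a $3$-sphere. Let $Z$ be a closed connected $4$-manifold, let $\Sigma_0\subset Z$ be a non-separating $3$-sphere, and let $\tilde Z$ be the infinite cyclic cover dual to $\Sigma_0$. The lifts of $\Sigma_0$ cut $\tilde Z$ into compact \emph{blocks} $Z_n=t^nZ_0$.

\begin{Lemma}\label{lem_width}
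Suppose that $|h|\le\kappa$ on $Z_0$. Let $\tilde k$ be a homeomorphism of $\tilde Z$ that commutes with $t$ and takes a lift of $\Sigma_0$ to a set meeting at most $\ell$ blocks. Then $\tilde k\times\tilde k$ changes $\eta$ by at most $\ell+4\kappa$.
\end{Lemma}

\begin{proof}
The frontier of $\tilde k(Z_0)$ lies in $Z_n\cup\dots\cup Z_{n+\ell}$ for some $n$. Each of the two components of the complement of this union is unbounded and misses that frontier, so it misses the compact set $\tilde k(Z_0)$. Hence the $t$-invariant function $h\circ\tilde k-h$ takes values in $[n-2\kappa,\,n+\ell+2\kappa]$.
\end{proof}

Finally, we will use the following consequence of the isotopy extension theorem of Edwards--Kirby \cite[Corollary 1.2]{EK}. On a given compact set, any topological ambient isotopy of a manifold without boundary agrees with a compactly supported one. We refer to this as \emph{cutting off} the isotopy.

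\section{The non-dihedral case}\label{sec_general}

In this section we prove Theorem \ref{thm_main} when $K_L$ and $K_R$ are not both projective planes. We replace $X_1$ and $X_2$ by their interiors. Given an embedding $V\subset X$, we also write $f_m$ for the extension of $f_m$ to $X$ by the identity. Proposition \ref{intro_general} follows from the next statement by passing to a subsequence of $\{f_m\}$.

\begin{Proposition}\label{prop_general}
Let $X_1$ and $X_2$ be as in Proposition \ref{intro_general}, and let $\Sigma$ be the connected sum sphere of $X=X_1\#X_2$. There is an embedding $V\subset X$ such that, for every smooth $3$-sphere $\Sigma'\subset X$, only finitely many of the spheres $f_m(\Sigma)$ are topologically ambient isotopic to $\Sigma'$.
\end{Proposition}

\begin{proof}
\emph{Step 1: the loop and the cover.} Let $\Pi_i$ be the deck group of $Y_i$, so that $\pi_1(X)$ surjects onto $\Pi=\Pi_1*\Pi_2$. Choose a nontrivial $a\in\Pi_2$ and distinct nontrivial $b,c\in\Pi_1$, and put
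\[
\theta=(ab)^2(ac)^4(ab)^6(ac)^8 .
\]
Along the axis of $\theta$ in the Bass--Serre tree, the letters from $\Pi_1$ occur in runs of lengths $\dots,2,4,6,8,2,\dots$. This sequence has no symmetry other than translation by whole periods. Since edge stabilizers are trivial, the stabilizer of the axis is $\langle\theta\rangle$.

Lift $a,b,c$ to the groups $\pi_1(X_i)$. Let $\gamma$ be an embedded loop that spells the word $\theta$ in these lifts by arcs lying alternately on the two sides of $\Sigma$. Each letter occurs an even number of times, so $\gamma$ preserves orientation. Let $V$ be a tubular neighborhood of $\gamma$ that meets $\Sigma$ in slices $D^3\times\{\mathrm{pt}\}$, one of which is $D^3\times\{0\}$.

Let $X^\dagger$ be the cover of $X$ given by the preimage of $\langle\theta\rangle$. It is a connected sum of copies of $Y_1$ and $Y_2$ along a connected graph with exactly one cycle, and the edges of the graph correspond to the lifts of $\Sigma$. One component of the preimage of $V$ maps homeomorphically to $V$ and runs once around the cycle; we call it $V$ again. All other components are copies of $D^3\times\R$, because the stabilizer of the axis is $\langle\theta\rangle$. Let $\Sigma_0$ be the lift of $\Sigma$ with $\Sigma_0\cap V=D^3\times\{0\}$.

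Only finitely many lifts of $\Sigma'$ meet $V\subset X^\dagger$. Lift each of them to the infinite cyclic cover of $X^\dagger$ dual to $\Sigma_0$, and let $\ell$ bound the number of blocks that it meets. The number $\ell$ does not depend on $m$. We assume that $m\ge20$ and that $f_m(\Sigma)$ is ambient isotopic to $\Sigma'$, and we prove that $m\le2\ell+8$.

\emph{Step 2: reduction to a closed manifold.} The lift of $f_m$ to $X^\dagger$ is a product of maps with disjoint supports. One factor is $f_m$ on $V$. The others are compactly supported in copies of $D^3\times\R$, so by the Alexander trick each of them is isotopic to the identity through a compactly supported isotopy. Only finitely many of them move $\Sigma_0$. Lift the given ambient isotopy to $X^\dagger$, cut it off, and combine it with these Alexander isotopies. We obtain an isotopy $k_s$ of $X^\dagger$, supported in a compact set, such that
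\begin{itemize}
\item $k_0$ equals $f_m$ on $V$ and the identity elsewhere;
\item $k_1(\Sigma_0)$ is a lift $\Sigma_0'$ of $\Sigma'$.
\end{itemize}
The sphere $\Sigma_0'$ is homologous to $\Sigma_0$, so it meets $V$.

Let $\Omega$ be a compact set that contains $V$, $\Sigma_0$ and the support of $k_s$. Choose a finite connected subgraph that contains the cycle and whose pieces cover a neighborhood of $\Omega$. For each vertex $\nu$ of it, choose a compact connected codimension-zero submanifold $K_\nu$ of the corresponding copy of $Y_1$ or $Y_2$. We take $K_\nu$ so large that its interior contains the part of $\Omega$ in that piece, and also the balls belonging to the edges of the subgraph at $\nu$. Embed $K_\nu$ in a closed manifold $\hat Y_\nu$ as in the definition of homological planarity. By duality, $H_k(\hat Y_\nu\setminus K_\nu)\to H_k(\hat Y_\nu)$ is onto for $k=1,2,3$. Choose a compact set $C_\nu\subset\hat Y_\nu\setminus K_\nu$ that carries these groups.

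Let $Z$ be the connected sum of the $\hat Y_\nu$ along the subgraph, and let $C=\bigcup C_\nu$. A neighborhood of $\Omega$ is embedded in $Z\setminus C$. Hence $k_s$ extends by the identity to an isotopy of $Z$ that fixes $C$. Let $\tilde Z$ be the infinite cyclic cover dual to $\Sigma_0$. A lift of $\Sigma_0'$ to $\tilde Z$ meets at most $\ell$ blocks. Extend the height function of $\tilde V$ to $\tilde Z$ so that $h(Z_n)\subset[n,n+1]$.

\emph{Step 3: a frame of size $2$.} The manifold $Z$ depends on $m$ and on the isotopy, so we need a frame whose size does not depend on $Z$. Put
\[
\cQ=Q(Z),\qquad \cA=Q(C)\cup\bigcup_n\Delta_n(Z).
\]
Let $Z'=Z\setminus\Int V$ and $Z_n'=Z_n\cap\tilde Z'$. Each $Z_n'$ is a copy of the connected sum of the $\hat Y_\nu$ with one open ball removed, and $Z'_n\cap Z'_{n+1}$ is a $3$-ball. In particular $H_4(Z_n')=0$, and the lift of $C$ in $Z_n'$ carries $H_k(Z_n')$ for all $k\ge1$. Consider the staircase
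\[
\tilde J=\cdots\cup(Z_0'\times Z_0')\cup(Z_0'\times Z_1')\cup(Z_1'\times Z_1')\cup(Z_1'\times Z_2')\cup\cdots,
\]
and its image $J=\tilde J/\Z$ in $Q(Z')$. On $J$ we have $|\eta|\le2$. Each piece of $\tilde J$ meets the union of the earlier ones in the product of one of its factors with a $3$-ball. By the Mayer--Vietoris sequence and the K\"unneth formula, for $k\ge1$,
\[
H_k(\tilde J)\cong\bigoplus_{n\in\Z}\Big(H_k(Z_n')^{\oplus2}\oplus\bigoplus_{e=0,1}\big(\tilde H_*(Z_n')\otimes\tilde H_*(Z'_{n+e})\big)_k\Big).
\]
This is a free $\F[t^{\pm1}]$-module, so the Wang sequence shows that $H_4(\tilde J)\to H_4(J)$ is onto. It follows that $H_4(J)$ is carried by $J\cap Q(C)$.

Now $\partial_vG_0+\Delta_0(Z')+\Delta_1(Z')$ is a $4$-cycle in $J$. It therefore equals $\partial g'+c'$, where $g'$ is a chain in $J$ and $c'$ is a cycle in $Q(C)$. The chain $g=G_0+g'$ has boundary $\Delta_0(Z)+\Delta_1(Z)+c'$, which lies in $\cA$. This gives a frame of size $2$.

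\emph{Step 4: conclusion.} Lift $k_s$ to an isotopy $\tilde k_s$ of $\tilde Z$, with $\tilde k_0$ the identity outside $\tilde V$. By continuity, every $\tilde k_s$ commutes with $t$ and fixes the preimage of $C$. Hence $H_s=\tilde k_s\times\tilde k_s$ satisfies the hypotheses of Proposition \ref{prop_obstruction}. Together with Lemma \ref{lem_width}, applied with $\kappa=1$, this gives $m/2\le\ell+4$.
\end{proof}

The next two lemmas supply homologically planar covers.

\begin{Lemma}\label{lem_acyclic}
A connected smooth $4$-manifold $Y$ without boundary with $H_1(Y)=H_2(Y)=0$ is homologically planar.
\end{Lemma}

\begin{proof}
If $Y$ is closed, take $\hat Y=Y$. Otherwise, given $K$, choose a compact connected codimension-zero submanifold $K'$ containing $K$ in its interior, such that $H_k(K)\to H_k(K')$ is zero for $k=1,2$. Every closed $3$-manifold bounds, so we may form $\hat Y$ by capping off each component of $\partial K'$ separately. A $3$-cycle in $K$ bounds a locally finite chain in $Y$, because $H^1(Y)=0$. It is therefore homologous in $K'$ to a sum of boundary components, and each of these bounds in $\hat Y$.
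\end{proof}

\begin{Lemma}\label{lem_branched}
Let $K$ be a smooth surface in a smooth homotopy $4$-sphere $W$.
\begin{enumerate}
\item If $K$ is a sphere, then the $4$-fold cyclic cover of $W\setminus K$ is homologically planar.
\item Suppose that $K$ is a projective plane with normal Euler number $\pm2$. Then the double branched cover, with its deck involution, satisfies the hypotheses on $Y_i$ in Proposition \ref{intro_dihedral}(b). The double cover of $W\setminus K$ is homologically planar.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\hat Y$ be a double cover of a mod $2$ homology $4$-sphere $W'$, branched along a connected surface $K$. The Smith exact sequence contains
\[
H_2(W',K)\to H_1(W',K)\oplus H_1(K)\to H_1(\hat Y)\to H_1(W',K).
\]
Here $H_1(W',K)=0$, and the first map is the boundary map onto $H_1(K)$. So $H_1(\hat Y)=0$, and $\dim H_2(\hat Y)=\chi(\hat Y)-2=2-\chi(K)$.

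If $K$ is a sphere, two applications of this computation show that the $4$-fold cyclic branched cover is a mod $2$ homology sphere. This proves (1). In case (2) we have $H_2(\hat Y)=\F$, and the fixed set $P$ has normal Euler number $\pm1$. So $[P]\cdot[P]=1$, and $[P]$ generates $H_2(\hat Y)$. Every $2$-cycle in $\hat Y\setminus P$ is orthogonal to $[P]$, and hence bounds in $\hat Y$.
\end{proof}

The hypothesis on the Euler number holds for a projective plane in $S_L$ or $S_R$ that is a component of our link. Indeed, its normal bundle is the same as in $S^4$, where the Euler number is $\pm2$ by Massey's theorem \cite{Mas}.

\begin{proof}[Proof of Theorem \ref{thm_main} when $K_L$ and $K_R$ are not both projective planes]
If $K_L$ is a sphere or a projective plane, Lemma \ref{lem_branched} gives a homologically planar normal cover of $S_L\setminus K_L$ of degree $4$ or $2$, respectively. In the remaining case, $S_L\setminus K_L$ is homeomorphic to $S^4\setminus K_L$ by the topological Schoenflies theorem. Its universal cover then has infinite degree, and is homologically planar by Lemma \ref{lem_acyclic}. In each case, the restriction of the cover to $S_L\setminus L$ is still connected, normal and homologically planar. The same applies to $R$. At least one of the two degrees exceeds $2$, so Proposition \ref{intro_general} applies to $(S_L\setminus L)\#(S_R\setminus R)$.
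\end{proof}

\section{The dihedral case}\label{sec_dihedral}

In this section we treat the case of two projective planes. Let $Y_i$, $\tau_i$, $P_i$ and $X_i$ be as in Proposition \ref{intro_dihedral}, and let $\Sigma$ be the connected sum sphere of $X=X_1\#X_2$. Let $\gamma\subset X$ be any embedded loop made of two arcs, one on each side of $\Sigma$, each of which represents a loop that does not lift to a loop in $Y_i$.

The loop $\gamma$ preserves orientation. In case (b) this holds because $X$ is orientable. In case (a), both $\tau_i$ reverse orientation by the Lefschetz fixed point theorem, so both arcs do. Let $V$ be any tubular neighborhood of $\gamma$. The following statement implies Proposition \ref{intro_dihedral}.

\begin{Proposition}\label{prop_dihedral}
For every smooth $3$-sphere $\Sigma'\subset X$, only finitely many of the spheres $f_m(\Sigma)$ are topologically ambient isotopic to $\Sigma'$.
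\end{Proposition}

We fix $\Sigma'$ and construct a frame, whose size may now depend on $X$ and $\Sigma'$.

Let $Z$ be the closed manifold obtained by joining $Y_1$ and $Y_2$ along the two lifts of $\Sigma$, and call one of these lifts $\Sigma_0$. The infinite cyclic cover $\tilde Z$ dual to $\Sigma_0$ is the chain $\cdots\#Y_1\#Y_2\#Y_1\#\cdots$. It carries an action of the infinite dihedral group, generated by $t$ and an involution $\tau$ with $\tau t\tau=t^{-1}$. We also write $\tau$ for the induced involution of $Z$, whose fixed set is $P_1\cup P_2$. The preimage of $V$ in $Z$ consists of two disjoint copies $V$ and $\tau V$, each of which runs once around the cycle.

Choose a height function on $\tilde Z$ that equals the given one on $\tilde V$ and satisfies $h\circ\tau=-h$. To do so, define $h$ on $\tau\tilde V$ by this rule, extend it to any height function $h'$, and take $(h'-h'\circ\tau)/2$. Let $C$ be a closed $\tau$-invariant tubular neighborhood of $P_1\cup P_2$ that misses the preimages of $V$, $\Sigma$ and $\Sigma'$. In case (a) it is empty.

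Define an involution of $Q(Z)$ by
\[
\sigma[x,y]=[\tau y,\tau x].
\]
It commutes with $T$, and preserves $\eta$, $Q(C)$ and each $\Delta_n(Z)$. Its fixed set
\[
\Lambda=\{[x,\tau x]:x\in\tilde Z\}\sqcup\{[x,t\tau x]:x\in\tilde Z\}
\]
is a submanifold of codimension $4$, consisting of two copies of $\tilde Z$. Put
\[
\cQ=(Q(Z)\setminus\Lambda)/\sigma .
\]
Since $\sigma$ exchanges the disjoint sets $Q(V)$ and $Q(\tau V)$, the space $Q(V)$ embeds in $\cQ$. Let $\cA\subset\cQ$ be the image of $\big(Q(C)\cup\bigcup_n\Delta_n(Z)\big)\setminus\Lambda$. Finally, put
\[
Z'=Z\setminus\Int(V\cup\tau V),\qquad \cQ'=(Q(Z')\setminus\Lambda)/\sigma,\qquad \cA'=\cA\cap\cQ'.
\]

\begin{Lemma}\label{lem_diagonal}
The $3$-cycle $\Delta_0(\partial V)$ bounds a $4$-chain $\omega$ in $\cA'$.
\end{Lemma}

\begin{proof}
On $\Delta_0(Z'\setminus\Int C)$, the involution $\sigma$ acts freely, by $\tau$. The quotient is a compact $4$-manifold in $\cA'$, whose boundary consists of $\Delta_0(\partial V)$ and $\Delta_0(\partial C)/\sigma$. It remains to show, in case (b), that each component of the latter bounds in $(Q(C)\setminus\Lambda)/\sigma$.

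Let $C_i$ be the component of $C$ around $P_i$. Identify it with one of its lifts to $\tilde Z$, and $\tau_i$ with the involution of $\tilde Z$ that preserves this lift. Then $C_i\times C_i$ embeds in $Q(C)$, and $\sigma$ acts on it by $(x,y)\mapsto(\tau_iy,\tau_ix)$. The map $(x,y)\mapsto\{x,\tau_iy\}$ identifies $(C_i\times C_i\setminus\Lambda)/\sigma$ with the space of unordered pairs of distinct points in $C_i$. Choose an invariant metric. Our cycle is then homotopic to the family of pairs
\[
\{\exp(\varepsilon n),\exp(-\varepsilon n)\},
\]
where $\varepsilon$ is small and $n$ runs over the unit normal vectors of $P_i$, up to sign.

Since $Y_i$ is orientable, the normal and tangent bundles of $P_i$ have the same $w_1$. Both have twisted Euler number $\pm1$, so there is a bundle isometry $\lambda$ from the first to the second. Replacing $n$ by $(\cos s)\,n+(\sin s)\,\lambda(n)$, for $0\le s\le\pi/2$, deforms our cycle to the set of unordered pairs of points of $P_i$ at distance $2\varepsilon$. This set is the boundary of the compact $4$-manifold of unordered pairs in $P_i$ at distance at least $2\varepsilon$.
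\end{proof}

\begin{Lemma}\label{lem_cokernel}
The cokernel of $H_4(\cA')\to H_4(\cQ')$ is finite-dimensional.
\end{Lemma}

\begin{proof}
The groups $H_0,\dots,H_4$ of $\tilde Z$ are $\F$, $0$, $\mathsf P$, $\F$, $0$, where $\mathsf P$ has as a basis the lifts of $P_1$ and $P_2$. The module $\mathsf P$ is finitely generated and free over $\F[t^{\pm1}]$. The space $\tilde Z'$ is the complement of neighborhoods of two lines, so $H_*(\tilde Z,\tilde Z')$ is finite-dimensional. Hence $H_*(\tilde Z')=\mathsf P\oplus\mathsf E$, where $\mathsf E$ is a finite-dimensional module. Under the diagonal action, $\mathsf P\otimes\mathsf P$ is free, and the other three summands of $H_*(\tilde Z'\times\tilde Z')$ are finitely generated. By the Wang sequence, $H_k(Q(Z'))$ is finite-dimensional for $k\neq4$. Moreover, the products $P\times P'$ of two lifted projective planes span a subspace $\mathsf S$ of finite codimension in $H_4(Q(Z'))$.

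Let $Q^\circ=Q(Z')\setminus\Lambda$. The Thom isomorphism, applied to the interiors, gives
\[
H_k(Q(Z'),Q^\circ)\cong H_{k-4}(\tilde Z')^{\oplus2},
\]
which is finite-dimensional for $k\le5$. So $H_k(Q^\circ)$ is finite-dimensional for $k\le3$, and $H_4(Q^\circ)\to H_4(Q(Z'))$ has finite-dimensional kernel. The transfer sequence of the double cover $\pi:Q^\circ\to\cQ'$ contains
\[
H_k(Q^\circ)\xrightarrow{\ \pi_*\ }H_k(\cQ')\longrightarrow H_{k-1}(\cQ').
\]
By induction, $H_k(\cQ')$ is finite-dimensional for $k\le3$. Hence the image of $\pi_*$ has finite codimension in $H_4(\cQ')$.

The classes $u\in H_4(Q^\circ)$ whose image in $H_4(Q(Z'))$ lies in $\mathsf S$ form a subspace of finite codimension. Represent the image of such a class by a sum of products $P\times P'$. Perturb this cycle inside $Q(C)$ so that it meets an invariant tubular neighborhood of $\Lambda$ in finitely many normal disks. Because the class comes from $Q^\circ$, each of the two components of $\Lambda\cap Q(Z')$ is met an even number of times. Delete the disks, and join their boundary spheres in pairs by the normal sphere bundles over arcs in $\Lambda\cap\Int Q(Z')$. This produces a class $u'\in H_4(Q^\circ)$ that differs from $u$ by an element of the finite-dimensional kernel above.

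The added tubes are $\sigma$-invariant and double cover their images. With invariant triangulations, they project to zero as mod $2$ chains. The rest of the cycle lies in $Q(C)$, so $\pi_*u'$ is carried by $\cA'$. The classes $u'$ span a subspace of finite codimension in $H_4(Q^\circ)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_dihedral}]
By Lemma \ref{lem_diagonal}, $c=\partial_vG_0+\omega+T\omega$ is a $4$-cycle in $\cQ'$. The map $T$ acts on the cokernel in Lemma \ref{lem_cokernel}, so some nonzero polynomial $\sum_{n\in S}T^n$ annihilates that cokernel. Thus
\[
\sum_{n\in S}T^nc=\partial g'+c',
\]
where $g'$ is a chain in $\cQ'$ and $c'$ is a cycle in $\cA'$. The boundary of $g=\sum_{n\in S}G_n+g'$ lies in $\cA$. We obtain a frame of some size $w$, which does not depend on $m$.

Suppose that $m\ge10w$, and that an ambient isotopy of $X$ takes $f_m(\Sigma)$ to $\Sigma'$. After cutting off, this isotopy is the identity near the ends of $X$. Conjugate it by a radial homeomorphism supported in a small neighborhood of the image of $C$. This does not affect $f_m(\Sigma)$ or $\Sigma'$, and it allows us to assume that the isotopy fixes the image of $C$. Composing with $f_m$, we get an isotopy $k_s$ of $X$ that fixes the image of $C$, with $k_0=f_m$ and $k_1(\Sigma)=\Sigma'$.

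Lift $k_s$ to an isotopy $\tilde k_s$ of $\tilde Z$ that commutes with $t$ and $\tau$ and fixes the preimage of $C$. Then $\tilde k_s\times\tilde k_s$ commutes with $\sigma$, so it induces an isotopy $H_s$ of $\cQ$. Every $H_s$ preserves $\cA$ and $\eta|_\cA$. The map $H_0$ equals $F_m$ on $Q(V)$ and the identity on $\cQ'$. By Proposition \ref{prop_obstruction}, $H_1$ changes $\eta$ by at least $m/2$ somewhere.

On the other hand, $\tilde k_1$ takes each lift of $\Sigma_0$ to a lift of $\Sigma'$. The dihedral group permutes the lifts of $\Sigma'$ transitively, so the number of blocks that such a lift meets is bounded by some $\ell$. Lemma \ref{lem_width} gives $m/2\le\ell+4\kappa$, where $\ell$ and $\kappa$ do not depend on $m$.
\end{proof}

We can now finish the proofs of the main theorem and of the corollary.

\begin{proof}[Proof of Theorem \ref{thm_main} when $K_L$ and $K_R$ are projective planes]
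By Lemma \ref{lem_branched} and Massey's theorem, the double branched covers of $(S_L,K_L)$ and $(S_R,K_R)$ satisfy hypothesis (b), and $X=S^4\setminus(K_L\cup K_R)$. Choose $\gamma$ and $V$ disjoint from the other components of the link. Then each $f_m$ is a compactly supported diffeomorphism of $S^4\setminus(L\cup R)$, pseudo-isotopic to the identity there. An ambient isotopy of $S^4\setminus(L\cup R)$ between two of the spheres $f_m(\Sigma)$ can be cut off and then extended to $X$ by the identity. By Proposition \ref{prop_dihedral}, these spheres therefore lie in infinitely many isotopy classes in $S^4\setminus(L\cup R)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_closed}]
Suppose that neither $X_i$ is simply connected. Both universal covers are homologically planar by Lemma \ref{lem_acyclic}. If one of the fundamental groups has more than two elements, Proposition \ref{intro_general} applies. Otherwise both universal covers are homotopy spheres with free involutions, and Proposition \ref{intro_dihedral}(a) applies.

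Conversely, a simply connected $X_i$ is a homotopy sphere, and so is homeomorphic to $S^4$ by Freedman's theorem. Then the connected sum sphere and all its images under diffeomorphisms bound locally flat $4$-balls. By the annulus theorem, these spheres are all topologically ambient isotopic (see \cite{FQ} for both theorems).
\end{proof}

\begin{thebibliography}{KNT26b}

\bibitem[Bay26]{Bay} R.~\.I.~Baykur, \emph{Surface knots in $S^4$ with aspherical complements}, arXiv:2612.07915.

\bibitem[BG19]{BG19} R.~Budney and D.~Gabai, \emph{Knotted $3$-balls in $S^4$}, arXiv:1912.09029.

\bibitem[BG25]{BG25} R.~Budney and D.~Gabai, \emph{On the automorphism groups of hyperbolic manifolds}, Int. Math. Res. Not. IMRN (2025); arXiv:2303.05010.

\bibitem[EK71]{EK} R.~D.~Edwards and R.~C.~Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. (2) \textbf{93} (1971), 63--88.

\bibitem[FQ90]{FQ} M.~H.~Freedman and F.~Quinn, \emph{Topology of $4$-manifolds}, Princeton University Press, 1990.

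\bibitem[HKM23]{HKM} M.~Hughes, S.~Kim and M.~Miller, \emph{Non-isotopic splitting spheres for a split link in $S^4$}, arXiv:2307.12140.

\bibitem[KNT26a]{KNTa} S.~Kim, G.~Nahm and A.~Tatsuoka, \emph{Knotting and linking in $4$ and $5$ dimensions from barbell diffeomorphisms}, arXiv:2603.20130.

\bibitem[KNT26b]{KNTb} S.~Kim, G.~Nahm and A.~Tatsuoka, \emph{Brunnian links of $3$-balls in the $4$-sphere}, arXiv:2603.06554.

\bibitem[Les10]{Les} C.~Lescop, \emph{On the cube of the equivariant linking pairing for knots and $3$-manifolds of rank one}, arXiv:1008.5026.

\bibitem[LXZ26]{LXZ} J.~Lin, Y.~Xie and B.~Zhang, \emph{Splitting spheres for $S^2$-links in $S^4$}, arXiv:2608.02785.

\bibitem[Mas69]{Mas} W.~S.~Massey, \emph{Proof of a conjecture of Whitney}, Pacific J. Math. \textbf{31} (1969), 143--156.

\bibitem[Ste49]{Ste} N.~E.~Steenrod, \emph{Cohomology invariants of mappings}, Ann. of Math. (2) \textbf{50} (1949), 954--988.

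\bibitem[Tat25]{Tat} A.~Tatsuoka, \emph{Splitting spheres for unlinked $S^2$'s in $S^4$}, arXiv:2502.01817.

\bibitem[Wat20]{Wat} T.~Watanabe, \emph{Theta-graph and diffeomorphisms of some $4$-manifolds}, arXiv:2005.09545.

\end{thebibliography}

\end{document}
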